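\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[teo]{Hypothesis}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{Hall subgroups and $\sigma$-subnormality in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma=\{\sigma_i \mid i\in I\}$ be a partition of the set of primes, and let $G$ be a finite group with a Hall $\sigma_i$-subgroup for each $i$. We prove that a subgroup $H$ is $\sigma$-subnormal in $G$ if and only if, for each $i$, every Hall $\sigma_i$-subgroup of $G$ meets $H$ in a Hall $\sigma_i$-subgroup of $H$. It is enough to test one conjugacy class of Hall subgroups for each $i$. This solves the Kegel--Wielandt $\sigma$-problem (Problem 19.86 of the Kourovka Notebook). The main tool is the fixed point ratio of an element of $H$ on the cosets of a Hall subgroup.
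\end{abstract}

\maketitle

\section{Introduction}

A Hall $\pi$-subgroup $S$ of a finite group $G$ is said to \textit{reduce into} a subgroup $H$ if $H\cap S$ is a Hall $\pi$-subgroup of $H$. Every Sylow subgroup reduces into every subnormal subgroup. Kegel \cite{kegel} and Wielandt \cite{wielandt} asked whether this property characterizes subnormality, and Kleidman \cite{kleidman} proved that it does. Guralnick, Kleidman and Lyons \cite{GKL} then determined what the condition means for a single prime $p\geq 5$.

The corresponding question for Hall subgroups is due to Skiba. Let $\sigma=\{\sigma_i\mid i\in I\}$ be a partition of the set of primes. Following \cite{skiba15}, a subgroup $H$ is \textit{$\sigma$-subnormal} in $G$ if there is a chain
\[
H=H_0\leq H_1\leq\dots\leq H_n=G
\]
such that, for each $j$, either $H_{j-1}\unlhd H_j$, or the quotient of $H_j$ by the core of $H_{j-1}$ in $H_j$ is a $\sigma_i$-group for some $i$. When all the $\sigma_i$ are singletons, this is ordinary subnormality. A \textit{complete Hall set} of $G$ consists of one Hall $\sigma_i$-subgroup for each $i$ such that $\sigma_i$ contains a prime divisor of $|G|$.

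Suppose that $G$ has a complete Hall set. The \textit{Kegel--Wielandt $\sigma$-problem} \cite[Problem 19.86]{kourovka} asks whether a subgroup into which all Hall $\sigma_i$-subgroups reduce, for all $i$, must be $\sigma$-subnormal. A stronger form, in which only the conjugates of the members of one complete Hall set are tested, was posed in \cite{skiba16}.

Positive answers are known under restrictions on $\sigma$ or on $G$. Ballester-Bolinches, Kamornikov and Tyutyanov \cite{BKT} treated partitions into two sets. Kamornikov and Tyutyanov showed that in a minimal counterexample both $G$ and $H$ are simple, and they settled the problem when each nonabelian composition factor of $G$ is alternating, sporadic or of Lie rank one (see \cite{KT21,KT23}). To our knowledge the general case has remained open. We solve both forms of the problem.

\begin{teo}\label{main}
Let $\sigma$ be a partition of the set of primes, $G$ a finite group with a complete Hall set $\Sigma$, and $H\leq G$. The following are equivalent.
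\begin{itemize}
\item[a)] $H$ is $\sigma$-subnormal in $G$.
\item[b)] For each $i$, every Hall $\sigma_i$-subgroup of $G$ reduces into $H$.
\item[c)] Every conjugate of every member of $\Sigma$ reduces into $H$.
\end{itemize}
\end{teo}

Our argument depends on the classification of finite simple groups, through \cite{GKL} and through the description of the Hall subgroups of simple groups. The theorem of \cite{GKL} was already used for this problem by Kamornikov and Tyutyanov. It applies to a prime $p\geq5$ when the relevant Hall subgroup has a normal Sylow $p$-subgroup. Without this assumption there are new examples: every subgroup of order $55$ of $PSL_2(11)$ reduces into $A_5$, and every subgroup of order $253$ of $M_{23}$ reduces into $M_{22}$.

To deal with the remaining primes we use the idea behind Gheri's work \cite{gheri} on subnormalizers and solvability. By a formula of Casolo \cite{casolo}, the density in $G$ of the subnormalizer of a $p$-element is its \textit{fixed point ratio} on the Sylow $p$-subgroups, that is, the proportion of them that it normalizes. Gheri compares this ratio with the same ratio in a subgroup, and shows that the two agree when the subgroup is normal \cite[Lemma 3.3]{gheri}. The same proportion plays a central role in \cite{kleidman}. We make the comparison for Hall subgroups and read the resulting equality as a divisibility relation. This forces $|H|$ to have a prime divisor which has already been excluded.

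From now on, group means finite group. We write $\pi(G)$ for the set of prime divisors of $|G|$, $n_p(G)$ for the number of Sylow $p$-subgroups of $G$, and $m_\pi$ for the $\pi$-part of an integer $m$.

\section{Outline of the proof}\label{outline}

We first reduce Theorem \ref{main} to a statement about simple groups, and then explain how fixed point ratios enter. The reduction is essentially that of Kamornikov and Tyutyanov; we include a short proof.

Fix $\sigma$, and call the nonempty sets $\sigma_i\cap\pi(G)$ the \textit{parts} of $G$. Given a complete Hall set $\Sigma$, a subgroup is \textit{compatible} if it satisfies condition (c) of Theorem \ref{main}. A quotient of $G$ inherits a complete Hall set by taking images, and a compatible subgroup inherits one by taking intersections. Compatibility in these groups refers to the inherited sets.

\begin{lem}\label{basic}
Let $H$ be a compatible subgroup of $G$ and let $N\unlhd G$.
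\begin{itemize}
\item[i)] Every subnormal subgroup of $H$ is compatible in $G$.
\item[ii)] $HN/N$ is compatible in $G/N$, and $HN$ is compatible in $G$.
\item[iii)] If $H\leq M$ and $M$ is compatible in $G$, then $H$ is compatible in $M$.
\item[iv)] If $H$ is core-free, then every part contains a prime divisor of $|G:H|$.
\item[v)] If $\pi(H)$ is contained in a part $\pi$, then $H\leq O_\pi(G)$.
\item[vi)] If $H$ is a complement to $N$, and $O_\pi(N)=1$ for every part $\pi$, then $H\unlhd G$.
\end{itemize}
\end{lem}
\begin{proof}
Statements (i)--(iii) hold because Hall subgroups reduce into normal subgroups and map onto Hall subgroups of quotients. Let $S\in\Sigma$ correspond to the part $\pi$. If $|G:H|_\pi=1$, then $H$ contains every conjugate of $S$. If $H$ is a $\pi$-group, then it lies in every conjugate of $S$. This gives (iv) and (v).

In (vi), the subgroup $D=H\cap SN$ has order $|H|_\pi$ and contains $H\cap S^n$ for all $n\in N$. Hence $D\leq R=\bigcap_{n\in N}S^n$. Since $N$ normalizes $R$, we get $[D,N]\leq R\cap N\leq O_\pi(N)=1$. As $\pi$ varies, the subgroups $D$ generate $H$. So $H$ centralizes $N$ and is normal in $G$.
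\end{proof}

\begin{prop}\label{simple}
Let $G$ be a simple group with at least two parts and with a complete Hall set. Then the only compatible subgroups of $G$ are $1$ and $G$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{simple}]
To see that (a) implies (b), it suffices to consider one step of the chain. The normal case is clear, so let $G/C$ be a $\sigma_j$-group, where $C$ is the core of $H$. Let $S$ be a Hall $\sigma_i$-subgroup of $G$. If $i\neq j$, then $S\leq C\leq H$. If $i=j$, then $G=HS$, so $|H:H\cap S|=|G:S|$. In both cases $S$ reduces into $H$. Trivially (b) implies (c).

Let $(G,H)$ satisfy (c) but not (a), with $|G|$ minimal. Then $G$ has at least two parts. Let $N$ be any minimal normal subgroup. By Lemma \ref{basic}(ii) and minimality, $HN$ is $\sigma$-subnormal in $G$. If $HN<G$, then $H$ is $\sigma$-subnormal in $HN$ by Lemma \ref{basic}(iii), and hence in $G$. Therefore $G=HN$, and $H$ is core-free.

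By Lemma \ref{basic}(iv), every part meets $\pi(N)$. Thus $N=L_1\times\dots\times L_k$, where each $L_j$ is a nonabelian simple group with at least two parts. By Lemma \ref{basic}(vi), $H\cap N\neq1$. Let $K$ be a simple subnormal subgroup of $H\cap N$. It is compatible in $N$, so its projection to each $L_j$ is trivial or surjective, by Proposition \ref{simple}. If it projected onto two factors, say $L_1$ and $L_2$, its image in $L_1\times L_2$ would be a compatible, nonnormal complement to $L_1$. This contradicts Lemma \ref{basic}(vi). So $K$ is one of the $L_j$. As $H$ permutes these transitively, $N\leq H$, a contradiction.
\end{proof}

By Lemma \ref{basic}(i), in proving Proposition \ref{simple} we may take the subgroup to be simple. So our task is to show that the following situation is impossible.

\begin{hyp}\label{H}
$G$ is a simple group with at least two parts, $\Sigma$ is a complete Hall set, and $H$ is a proper, simple, compatible subgroup. For $p\in\pi(G)$, we write $S(p)$ for the member of $\Sigma$ of order divisible by $p$.
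\end{hyp}

By Lemma \ref{basic}(v), $\pi(H)$ is then not contained in a single part. In particular $H$ is nonabelian. Moreover,
\begin{equation}\label{choice}
\text{some prime $p\geq5$ of $\pi(H)$ lies in a part $\pi$ with $\{2,3\}\not\subseteq\pi$.}
\end{equation}
Indeed, if one part contains $2$ and $3$, take any $p\in\pi(H)$ outside it. Otherwise take any $p\in\pi(H)\setminus\{2,3\}$, which exists by Burnside's theorem.

The fixed point ratio of $x\in G$ on the cosets of a subgroup $S$ is $|x^G\cap S|/|x^G|$. The next lemma extends the case of equality in \cite[Lemma 3.3]{gheri}.

\begin{lem}\label{key}
Let $S$ be a Hall subgroup of a group $G$. Suppose that $S$ has a Sylow tower and that all its conjugates reduce into $H$. Let $x\in H\cap S$. Then
\begin{equation}\label{fpr}
\frac{|x^G\cap S|}{|x^G|}=\frac{|x^H\cap S|}{|x^H|}.
\end{equation}
Consequently:
\begin{itemize}
\item[i)] $|x^G|$ divides $|H|\,|x^G\cap S|$;
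\item[ii)] if $P=\langle x\rangle$ is a Sylow subgroup of $G$ of prime order, then $|G:H|$ divides $|N_G(P):P|\,|S:P|$.
\end{itemize}
\end{lem}
\begin{proof}
The point stabilizers of $H$ on the cosets of $S$ are the groups $H\cap S^g$. They are Hall subgroups of $H$ of the same order, and they have Sylow towers for the same ordering of the primes. By \cite[Theorem A1]{hall} they are conjugate in $H$. So every $H$-orbit is isomorphic to the set of cosets of $H\cap S$ in $H$, and (\ref{fpr}) follows. Clearing denominators gives (i), and also shows that $|G:H|$ divides $|C_G(x):C_H(x)|\,|x^G\cap S|$. In the situation of (ii) we have $P\leq C_H(x)$ and $|x^G\cap S|=|N_G(P):C_G(P)|\,|S:N_S(P)|$, which gives the claim.
\end{proof}

Every conjugate of $S$ satisfies the same assumptions, and for each $p\in\pi(S)\cap\pi(H)$ we can take $x$ of order $p$. Three steps remain.

\begin{itemize}
\item[\textit{Step 1}] If $p\geq5$ divides $|H|$, then $S(p)$ does not have a normal Sylow $p$-subgroup (Proposition \ref{closed}). This leaves few possibilities for $S(p)$.
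\item[\textit{Step 2}] Let $G$ be of Lie type in characteristic $s$. If $s$ divides $|H|$ and all Sylow $s$-subgroups reduce into $H$, then, apart from some groups of small rank, $|H|$ has a prime divisor not dividing the order of the Weyl group (Proposition \ref{unip}). This is needed for $s=2,3$, where Step 1 says nothing.
\item[\textit{Step 3}] We apply Lemma \ref{key} to elements of $H$ of prime order $p\geq5$ and reach a contradiction in each family of simple groups (Section \ref{final}).
\end{itemize}

\section{Hall subgroups of simple groups}

Here we carry out \textit{Step 1}. We begin with the known results that we need.

\begin{teo}[{\cite[Theorem 1.4]{GKL}}]\label{gkl}
Let $H<G$ be nonabelian simple groups and let $p\geq5$ be a prime divisor of $|H|$. If every Sylow $p$-subgroup of $G$ reduces into $H$, then either $(G,H)=(A_n,A_{n-1})$ with $n=kp^a>p$ and $1\leq k<p$, or $p=5$ and $(G,H)$ is $(PSU_3(5),A_7)$ or $(HS,M_{22})$.
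\end{teo}

The next two statements are extracted from the classification of the Hall subgroups of simple groups, which is collected in \cite{survey}. We count the Tits group among the sporadic groups.

\begin{teo}[\cite{hall,thompson,gross,survey}]\label{hallspor}
Let $S$ be a proper Hall subgroup of a simple group $G$, and suppose that $\pi=\pi(S)$ has at least two elements.
\begin{itemize}
\item[a)] If $G=A_n$, then $2,3\in\pi$, and $n$ is a prime or $n=8$.
\item[b)] If $G$ is sporadic and $2,3\in\pi$, then $\pi\subseteq\{2,3,5\}$, or $G=J_1$, or $G=M_{23}$ and $5\in\pi$.
\item[c)] If $G$ is sporadic and $\{2,3\}\not\subseteq\pi$, then $(G,\pi)$ appears in Table \ref{tspor}. In each case $S$ has a normal Sylow subgroup for the prime written last.
\end{itemize}
\end{teo}

\begin{table}[ht]
\begin{tabular}{ll}
\toprule
$G$ & $\pi$\\
\midrule
$M_{11}$, $M_{12}$, $M_{22}$ & $\{5,11\}$\\
$M_{23}$, $M_{24}$ & $\{5,11\}$, $\{11,23\}$\\
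$Co_1$, $Co_2$, $Co_3$, $Fi_{23}$, $Fi_{24}'$ & $\{11,23\}$\\
$J_1$ & $\{7,2\}$, $\{3,5\}$, $\{3,7\}$, $\{3,19\}$, $\{5,11\}$\\
$J_4$ & $\{5,7\}$, $\{5,11\}$, $\{5,31\}$, $\{7,29\}$, $\{7,43\}$\\
$O'N$ & $\{5,3\}$, $\{5,11\}$, $\{5,31\}$\\
$Ru$ & $\{7,29\}$\\
$Ly$ & $\{11,67\}$\\
$\mathbb{B}$ & $\{11,23\}$, $\{23,47\}$\\
$\mathbb{M}$ & $\{23,47\}$, $\{29,59\}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The pairs in Theorem \ref{hallspor}(c).}\label{tspor}
\end{table}

For a simple group of Lie type in characteristic $s$ we use the following notation. We write $G=O^{s'}(\bG^F)$, where $\bG$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. The rank and the Weyl group of $\bG$ are $r$ and $W$. The power $q$ of $s$ is the one in the usual name of $G$, as in $PSU_n(q)$, ${}^3D_4(q)$ or ${}^2G_2(q)$. A Borel subgroup of $G$ is $B=UT$, with $U$ a Sylow $s$-subgroup and $T$ abelian. We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $PSU_3(3)$ and $PSL_2(8)$, and we consider $\Omega_{2r+1}(q)$ only for odd $q$.

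\begin{teo}[\cite{gross,revin,VRodd,RV06,RV10}]\label{halllie}
Let $S$ be a proper Hall subgroup of a simple group $G$ of Lie type, and let $\pi=\pi(S)$.
\begin{itemize}
\item[a)] Suppose $s\in\pi$. Then either $S$ lies in a Borel subgroup, or $S$ is parabolic and one of the following holds:
\begin{itemize}
\item[--] $G=P\Omega_{2r}^\pm(q)$, $r\geq4$, and $S$ has a Levi factor of type $\Omega^\pm_{2r-2}(q)$;
\item[--] $G=PSL_n(q)$, and the block sizes of a Levi factor of $S$ are, in some order, $(1,n-1)$, $(2,2)$, $(2,3)$, $(1,2,2)$, $(3,4)$, $(4,4)$ or $(5,6)$.
\end{itemize}
\item[b)] If $2,s\notin\pi$ and $p=\min\pi$, then $S$ has an abelian normal $p$-complement.
\item[c)] If $2\in\pi$ and $3,s\notin\pi$, then either $S$ has an abelian normal $2$-complement, or $G={}^2G_2(q)$ and $S$ is a Frobenius group of order $56$.
\item[d)] If $2,3\in\pi$ and $s\notin\pi$, then either every prime in $\pi$ divides $(q^2-1)|W|$, or $S$ is one of $2^4.A_6$, $G_2(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, $2.\Omega_8^+(2).2$.
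\end{itemize}
\end{teo}

\begin{prop}\label{closed}
Assume Hypothesis \ref{H}, and let $p\geq5$ be a prime divisor of $|H|$. Then $S(p)$ does not have a normal Sylow $p$-subgroup.
\end{prop}
\begin{proof}
Suppose that $P$ is a normal Sylow $p$-subgroup of $S=S(p)$. For each $g\in G$, the group $H\cap P^g$ is a Sylow $p$-subgroup of $H\cap S^g$, and hence of $H$. So Theorem \ref{gkl} applies. In each case we find a part containing no prime divisor of $|G:H|$, against Lemma \ref{basic}(iv).

If $G=A_n$, then $n\geq10$ is composite, so all parts are singletons by Theorem \ref{hallspor}(a). Take a prime divisor of $n-1$. If $G=HS$, then $\{7\}$ is a part by Theorem \ref{hallspor}, and $|G:H|=100$. Finally let $G=PSU_3(5)$, so that $|G|=2^4\cdot3^2\cdot5^3\cdot7$ and $|G:H|=50$. The maximal subgroups of order divisible by $7$ are isomorphic to $A_7$ \cite{atlas}. Hence the part containing $7$ contains neither $2$ nor $5$.
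\end{proof}

\begin{cor}\label{torus}
Assume Hypothesis \ref{H}, with $G$ of Lie type. Let $p\geq5$ be a prime divisor of $|H|$ whose part $\pi$ satisfies $s\notin\pi$ and $\{2,3\}\not\subseteq\pi$. Then $p$ divides $|W|$. Moreover, $S(p)$ has an abelian normal $p$-complement $A$, and $S(p)$ normalizes an $F$-stable maximal torus $\bT$ of $\bG$ containing $A$.
\end{cor}
\begin{proof}
Let $S=S(p)$ and let $P$ be a Sylow $p$-subgroup of $S$. Suppose first that $2\in\pi$. By Proposition \ref{closed} and Theorem \ref{halllie}(c), we have $G={}^2G_2(q)$ with $q\geq27$, $p=7$ and $|S|=56$. Here $C_G(P)$ is a maximal torus, of order at most $q+\sqrt{3q}+1<2q$. Lemma \ref{key}(ii) gives $|G:H|\leq 8\cdot6\cdot2q/7$. This is less than the minimal degree $q^3+1$ of $G$, a contradiction.

So $2\notin\pi$. By Proposition \ref{closed} and Theorem \ref{halllie}(b), we have $p=\min\pi$ and $S=A\rtimes P$, with $A$ abelian and $[A,P]\neq1$. Every prime $t$ dividing $|A|$ is at least $7$. It does not divide $|\bG^F:G|$, since otherwise $G$ would be $PSL_n(q)$ with $t\mid(n,q-1)$ or $PSU_n(q)$ with $t\mid (n,q+1)$, and would have nonabelian Sylow $t$-subgroups. Thus $A$ lifts isomorphically to the simply connected cover of $\bG$, whose torsion primes are at most $5$. By \cite[II.5.8]{SS}, $A$ lies in a maximal torus of $\bG$.

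It follows that $C_{\bG}(A)^\circ$ is an $F$-stable reductive subgroup of maximal rank with $A$ in its centre. The nilpotent $s'$-group $P\leq \bG^F$ acts on it, and so normalizes one of its $F$-stable maximal tori $\bT$, by \cite[II.5.16]{SS}. We have $A\leq\bT$. Since $[A,P]\neq1$, the image of $P$ in $N_{\bG}(\bT)/\bT\simeq W$ is nontrivial.
\end{proof}

\section{Unipotent elements}

We turn to \textit{Step 2}. In this section $G$ is any simple group of Lie type other than $PSL_2(q)$, and Hypothesis \ref{H} is not assumed.

Define $d\geq3$ and $m_G$ by Table \ref{tcox}, where $\Phi_k$ is the value at $q$ of the $k$-th cyclotomic polynomial. We call a prime $\ell$ \textit{primitive} for $G$ if $q$ has order $d$ modulo $\ell$. By Zsigmondy's theorem, such a prime exists unless $(q,d)=(2,6)$.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$G$ & $d$ & $m_G$\\
\midrule
$PSL_n(q)$ & $n$ & $(q^n-1)/(q-1)$\\
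$PSU_n(q)$, $n$ odd & $2n$ & $(q^n+1)/(q+1)$\\
$PSU_n(q)$, $n$ even & $2n-2$ & $q^{n-1}+1$\\
$PSp_{2r}(q)$, $\Omega_{2r+1}(q)$, $P\Omega^-_{2r}(q)$ & $2r$ & $q^r+1$\\
$P\Omega^+_{2r}(q)$ & $2r-2$ & $(q^{r-1}+1)(q+1)$\\
${}^2B_2(q)$ & $4$ & $\Phi_4$\\
$G_2(q)$, ${}^2G_2(q)$ & $6$ & $\Phi_6$\\
${}^3D_4(q)$, $F_4(q)$, ${}^2F_4(q)$ & $12$ & $\Phi_{12}$\\
$E_6(q)$ & $12$ & $\Phi_3\Phi_{12}$\\
${}^2E_6(q)$ & $18$ & $\Phi_{18}$\\
$E_7(q)$ & $18$ & $\Phi_2\Phi_{18}$\\
$E_8(q)$ & $30$ & $\Phi_{30}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The integers $d$ and $m_G$.}\label{tcox}
\end{table}

The following facts are standard.

\begin{lem}\label{prim}
Let $\ell$ be a primitive prime for $G$. Then $\ell\geq5$, and $\ell$ divides $|G:B|$. It divides neither $(q^2-1)|W|$ nor the order of any proper parabolic subgroup. If $z\in G$ has order $\ell$, then $|C_G(z)|$ divides $|G:B|$.
\end{lem}
\begin{proof}
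We have $\ell\equiv1\pmod d$, while no prime divisor of $|W|$ exceeds $d$. The order formulas show that $m_G$ divides $|G:B|$, that $\ell$ divides $m_G$, and that no proper parabolic subgroup has order divisible by $\ell$. By the Borel--Tits theorem, $z$ centralizes no nontrivial $s$-element, so it is regular. Its centralizer in $\bG$ is connected because $\ell\nmid|W|$. Thus $C_G(z)$ lies in a maximal torus of $\bG^F$ of order divisible by $\ell$, and the order of such a torus divides $m_G$ (see \cite[\S25]{MT} for the orders of maximal tori).
\end{proof}

\begin{prop}\label{unip}
Let $H$ be a subgroup of $G$ of order divisible by $s$, into which every Sylow $s$-subgroup of $G$ reduces.
\begin{itemize}
\item[i)] $|H|$ is divisible by $|M:B|$ for some parabolic subgroup $M$ in which $B$ is maximal.
\item[ii)] If the $BN$-pair of $G$ has rank at least $3$ and $5$ divides $|W|$, then $|H|$ has a prime divisor which does not divide $|W|$.
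\end{itemize}
\end{prop}
\begin{proof}
We identify the chambers of the building of $G$ with the Sylow $s$-subgroups $U_c$, and we put $Q_c=H\cap U_c$. An $s$-subgroup of $H$ fixes the chamber $c$ if and only if it lies in $Q_c$.

Let $\mathcal R$ be a residue, and let $K$ be its stabilizer in $H$. The map $c\mapsto Q_c$ sends $\mathcal R$ onto the set of Sylow $s$-subgroups of $K$, and it is $K$-equivariant. So its fibres have a common size $f(\mathcal R)$, which is the number of chambers of $\mathcal R$ fixed by $Q_c$ for any $c\in\mathcal R$. We obtain
\begin{equation}\label{fibres}
|\mathcal R|=f(\mathcal R)\,n_s(K).
\end{equation}
Also, the chambers of $\mathcal R$ fixed by any $s$-element of $K$ form a union of fibres, so their number is a multiple of $f(\mathcal R)$.

An $s$-element which fixes two chambers of a panel fixes all of them. Hence for a panel $\mathcal R$ we have $f(\mathcal R)\in\{1,|\mathcal R|\}$. Call the panel \textit{split} if $f(\mathcal R)=1$. If no panel were split, then by connectedness the nontrivial group $Q_c$ would fix every chamber. So a split panel exists, and (\ref{fibres}) gives (i).

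For (ii) we examine two kinds of residues of rank $2$.

\smallskip
(1) \textit{If $\mathcal R$ is a projective plane, then all or none of its panels are split.}
Let $a$ be the order of the plane, and suppose that some panel is split. Then some $s$-element of $K$ induces a nontrivial unipotent element of $PSL_3(a)$. This element fixes $2a+1$ flags if it is a transvection, and one flag otherwise. So $f(\mathcal R)$ divides both $2a+1$ and $|\mathcal R|=(a+1)(a^2+a+1)$. Since $4(a^2+a+1)=(2a+1)^2+3$, it divides $3$. A panel that is not split would give $f(\mathcal R)\geq a+1$. Then $a=2$ and $f(\mathcal R)=3$, which does not divide $2a+1$.

\smallskip
(2) \textit{If $\mathcal R$ has type $\{i,j\}$, where the nodes $i,j$ are not joined in the diagram, then all or none of its $i$-panels are split.}
Here $\mathcal R$ is a product $X_i\times X_j$, and $K$ acts on each factor. The $i$-panel of $c$ is split if and only if $Q_c$ acts nontrivially on $X_i$. This does not depend on $c\in\mathcal R$, because the groups $Q_c$ are conjugate in $K$.

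\smallskip
Delete the multiple bond, if there is one, from the diagram of the $BN$-pair. Let $J$ be a connected component of what remains, with $|J|\geq2$. By (1), at a given chamber all or none of the panels with type in $J$ are split. We claim that the same alternative holds at any $j$-adjacent chamber. If $j\in J$, this is because the two chambers share their $j$-panel. If $j\notin J$, then some $i\in J$ is not joined to $j$, and (2) applies. So, in the whole building, all or none of the panels with type in $J$ are split.

Fix $Q=Q_c$, and let $\mathcal F$ be the set of chambers fixed by $Q$. By (\ref{fibres}),
\[
|G:B|=|\mathcal F|\,n_s(H).
\]
If $Q$ fixes two chambers, it fixes every minimal gallery between them. Therefore $\mathcal F$ is the set of chambers that can be reached from $c$ through panels that are not split.

If the diagram is simply laced, then every panel is split, and $|G:B|$ divides $|H|$. We take a primitive prime, or the prime $31$ if $G=PSL_6(2)$. For all other groups in (ii) a primitive prime $\ell$ exists, and by Lemma \ref{prim} it is enough to show that $\ell\nmid|\mathcal F|$. This holds whenever $\mathcal F$ is a proper residue, since then $|\mathcal F|$ divides the order of a proper parabolic subgroup. If the diagram is $F_4$, then whether a panel is split depends only on its type, so $\mathcal F$ is a proper residue.

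In the remaining case $G$ is a classical group whose natural module $V$ has Witt index $m\geq3$. The chambers are the maximal flags of totally singular subspaces, and $J$ consists of the first $m-1$ nodes. If the panels with type in $J$ are split, then $\mathcal F$ is a chamber or a panel, and we are done. Suppose they are not, and lift $Q$ to a unipotent group of isometries of $V$. If a chamber of $\mathcal F$ has top subspace $X$, then $Q$ fixes every flag of $X$, so it acts trivially on $X$. Thus $\mathcal F$ consists of the chambers whose top subspace lies in the proper subspace $V_0=C_V(Q)$.

The number of chambers with a given top subspace is prime to $\ell$, as they form a proper residue. By Witt's lemma, the totally singular $m$-spaces of $V_0$ form one orbit under the stabilizer of $V_0$ in the isometry group. Now an isometry of order $\ell$ is either irreducible on $V$, or has exactly two nonzero proper invariant subspaces, namely a nondegenerate $1$-space and a hyperplane of Witt index $m-1$. (The latter occurs for $PSU_{2m}(q)$ and $\Omega_{2m+1}(q)$.) So it does not stabilize $V_0$. Hence the orbit has length prime to $\ell$, and $\ell\nmid|\mathcal F|$.
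\end{proof}

\section{Elements of order $p\geq5$}\label{final}

We now assume Hypothesis \ref{H} and carry out \textit{Step 3}, one family at a time.

\subsection{Alternating groups}

Take $p$ as in (\ref{choice}). By Theorem \ref{hallspor}(a), $S(p)$ is a $p$-group. This contradicts Proposition \ref{closed}.

\subsection{Groups of Lie type: the part containing the characteristic}

\begin{lem}\label{borel}
The subgroup $S(s)$ lies in a Borel subgroup.
\end{lem}
\begin{proof}
Otherwise $S(s)$ is one of the parabolic subgroups of Theorem \ref{halllie}(a), and its order is divisible by $6$. There is a prime $p\in\pi(H)$ not dividing $|S(s)|$. Corollary \ref{torus} applies to every such $p$, so $p$ divides $|W|$.

If $G=P\Omega^\pm_{2r}(q)$, then $(p-1)/2\leq r-2$. So $q^{p-1}-1$ divides $|\Omega^\pm_{2r-2}(q)|$, and $p$ divides $|S(s)|$, which is not the case. Thus $G=PSL_n(q)$ and $5\leq p\leq n$. The order of $q$ modulo $p$ divides $p-1$ and exceeds every block size. From the list of block sizes, this order equals $p-1$ and
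\[
(n,p)\in\{(5,5),\ (7,7),\ (8,7),\ (11,11)\}.
\]
In particular, $p$ is the only prime divisor of $|H|$ not dividing $|S(s)|$, and the Sylow $p$-subgroups of $G$ are cyclic.

Write $S(p)=A\rtimes P$ and take $\bT$ as in Corollary \ref{torus}. If $P\cap\bT\neq1$, then $S(p)$ has a unique subgroup of order $p$. Then $H$ contains all the conjugates of this subgroup, which is impossible. So $P$ embeds in $W$, and $|P|=p$.

Now $H\cap S(s)$ has index $p$ in the simple group $H$, so $|H|_s\leq(p!)_s\leq q^{p-1}$. A subgroup of order $p$ of $SL_n(q)$ is irreducible on a subspace of dimension $p-1$ and trivial on a complement, of dimension at most $2$. Hence $|N_G(P)|_s\leq(p-1)q\leq q^{p-2}$. By Lemma \ref{key}(ii), $|G:H|_s\leq q^{p-2}$. Therefore
\[
q^{n(n-1)/2}=|G|_s\leq q^{2p-3}\leq q^{2n-3},
\]
which is false for $n\geq5$.
\end{proof}

\begin{lem}\label{cartan}
No prime $p\geq5$ divides both $|H|$ and $|S(s)|$.
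\end{lem}
\begin{proof}
Suppose that $p$ does. By Lemma \ref{borel} we may assume that $U\leq S=S(s)\leq B$. Then $S\unlhd B$ and $S$ has a Sylow tower. By Proposition \ref{closed}, $p\neq s$. So $T$ contains a Sylow $p$-subgroup $P$ of $G$, and $p\nmid|G:B|$.

We claim that $p$ divides $q-1$. For the untwisted, Suzuki and Ree groups, $|T|$ divides a power of $q-1$. For ${}^3D_4(q)$ it divides a power of $q^3-1$, while $q^2+q+1$ divides $|G:B|$. For the other twisted groups it divides a power of $q^2-1$, while $q+1$ divides $|G:B|$. The claim follows. In particular $q\geq8$.

Let first $G=PSL_2(q)$. A Sylow $p$-subgroup $Q$ of $H$ fixes exactly two points of the projective line. Every point is fixed by an $H$-conjugate of $Q$, so each $H$-orbit contains one of these two points. By Burnside's transfer theorem $N_H(Q)\neq C_H(Q)$, so $N_H(Q)$ interchanges them. Hence $H$ is transitive on the line, and it is not a subfield subgroup. By Dickson's list of subgroups, $H\simeq A_5$ and $p=5$, and the line has $12$ points. Thus $q=11$, $|S|=55$ and $|G:H|=11$. The part containing $2$ now violates Lemma \ref{basic}(iv).

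Let $G\neq PSL_2(q)$, and let $x\in H\cap S$ have order $p$. For $y\in T$ of order $p$, the elements of order $p$ in $Uy$ are the $U$-conjugates of $y$, and $C_U(y)$ is a Sylow $s$-subgroup of $C_G(y)$. It follows that
\[
|x^G\cap S|=|x^G\cap P|\,|x^G|_s.
\]
Since $P$ is abelian, $x^G\cap P$ is a single orbit of $N_G(P)/C_G(P)$. This group is a section of $W$, because $P$ lies in a maximal torus.

Let $\ell$ be any primitive prime for $G$. By what we just proved, $\ell\nmid|x^G\cap S|$. Since $p\nmid|G:B|$, Lemma \ref{prim} shows that $x$ commutes with no element of order $\ell$. So $\ell$ divides $|x^G|$, and by Lemma \ref{key}(i) it divides $|H|$.

The part containing $\ell$ does not contain $s$, as $\ell\nmid|B|$. Since $\ell\nmid|W|$, this part contains $2$ and $3$, by Corollary \ref{torus}. So $S(\ell)$ is one of the five groups named in Theorem \ref{halllie}(d). Hence $\ell=5$ with $|G|_5\leq25$, or $\ell=7$ with $|G|_7=7$. This holds for every primitive prime. Thus either $d=4$ and $(q^2+1)/(2,q-1)$ divides $25$, or $d\in\{3,6\}$ and $\Phi_d/(3,\Phi_d)=7$. Both are impossible for $q\geq8$.
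\end{proof}

\subsection{Groups of Lie type: the other parts}

Take $p$ as in (\ref{choice}) and put $S=S(p)$. By Lemma \ref{cartan}, $s\nmid|S|$, so Corollary \ref{torus} applies. In particular $S$ has a Sylow tower and $p$ divides $|W|$. Hence $5$ divides $|W|$. More precisely, $G$ is linear or unitary of dimension $n=r+1\geq5$, or symplectic or orthogonal with $r\geq5$, or one of $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$.

\begin{lem}\label{coprime}
The characteristic $s$ does not divide $|H|$. In particular $q$ is odd.
\end{lem}
\begin{proof}
Suppose that $s$ divides $|H|$. By Lemma \ref{cartan}, $s\in\{2,3\}$, and no prime $\ell\geq5$ of $\pi(H)$ lies in the part containing $s$. So Corollary \ref{torus} applies to each such $\ell$, and every prime divisor of $|H|$ divides $|W|$.

By Lemma \ref{borel}, $S(s)$ has a normal Sylow $s$-subgroup, so every Sylow $s$-subgroup of $G$ reduces into $H$. Proposition \ref{unip}(ii) shows that the $BN$-pair of $G$ has rank at most $2$. This leaves $G=PSU_5(q)$, $p=5$ and $\pi(H)=\{2,3,5\}$. Then $H$ is $A_5$, $A_6$ or $PSU_4(2)$ (see \cite{herzog}), so $|H|$ divides $2^6\cdot3^4\cdot5$.

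By Proposition \ref{unip}(i), $q^2+1$ or $q^3+1$ divides $|H|$. The first is not divisible by $3$ or by $4$, and the second has a prime divisor $\geq7$ unless $q=2$. Hence $q\leq3$. A Sylow $5$-subgroup $P$ of $G$ then has order $5$ and is generated by a regular semisimple element, so $|N_G(P)|_s\leq4$. Lemma \ref{key}(ii) gives $|H|_s\geq q^{10}/4\geq256$, a contradiction.

The last statement holds because $|H|$ is even.
\end{proof}

Let $x\in H\cap S$ have order $p$, and put $N=\frac12\dim x^{\bG}$. Thus $N$ is the number of positive roots that are nontrivial on $x$, relative to a maximal torus containing $x$, and $|x^G|_s=q^N$. By Lemmas \ref{key}(i) and \ref{coprime}, $q^N$ divides $|x^G\cap S|$. So
\begin{equation}\label{lower}
q^N\leq|x^G\cap S|.
\end{equation}
On the other hand, with $\bT$ as in Corollary \ref{torus}, the group $S/(S\cap\bT)$ is a $p$-subgroup of $W$. Hence
\begin{equation}\label{upper}
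|S|\leq|\bT^F|\,|W|_p\leq(q+1)^r|W|_p.
\end{equation}
We show that (\ref{lower}) fails, using $q+1\leq4q/3$ and the estimate
\[
(k!)_p\leq p^{(k-1)/(p-1)}\leq5^{(k-1)/4}<(3/2)^{k-1}\qquad(k\geq2).
\]

\subsubsection{Linear and unitary groups}
List the $n$ eigenvalues of a preimage of $x$ in $GL_n$, with multiplicity. Then $N$ is the number of unordered pairs of positions carrying different eigenvalues.

Suppose that $x^G\cap S\subseteq\bT$. Then $x^G\cap S$ lies in one $W$-orbit, so its size is at most the number of distinct rearrangements of the list. A rearrangement is determined by the relative order of each of the $N$ pairs. So $|x^G\cap S|\leq2^N<q^N$.

Otherwise, a conjugate of $x$ permutes the weight spaces of $\bT$ with a cycle of length $p$. Then there are at least five distinct eigenvalues, and $N\geq10+4(n-5)\geq2r$. By (\ref{upper}), $|S|<(2q)^r<q^{2r}\leq q^N$.

\subsubsection{Symplectic and orthogonal groups}
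Lift $x$ to an isometry of order $p$. Let $\lambda_1,\dots,\lambda_r$ be its coordinates in a diagonal torus, and let $u\geq1$ of them differ from $1$. For $i<j$, two positive roots take the values $\lambda_i\lambda_j$ and $\lambda_i\lambda_j^{-1}$ on $x$. Both values differ from $1$ if exactly one of $\lambda_i,\lambda_j$ equals $1$. If neither equals $1$, then at least one value differs from $1$, because $p$ is odd. Therefore
\[
N\geq2u(r-u)+\binom u2\geq2r-2,
\]
where the last inequality follows from concavity in $u$ by checking $u=1$ and $u=r$. As $r\geq5$ and $q\geq3$, (\ref{upper}) gives
\[
|S|<\frac{2^{r+1}}{3}\,q^r<q^{2r-2}\leq q^N.
\]

\subsubsection{Exceptional groups}
The root systems $E_6$, $E_7$, $E_8$ have $36$, $63$, $120$ positive roots, and their proper closed subsystems have at most $20$, $36$, $64$. So $N\geq16$. By (\ref{upper}), $|S|\leq25(q+1)^8<q^{16}\leq q^N$.

\smallskip
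In every case (\ref{lower}) fails, so $G$ is not of Lie type.

\subsection{Sporadic groups}

Take $p$ and $\pi$ as in (\ref{choice}), put $S=S(p)$, and let $P$ be a Sylow $p$-subgroup of $S$. By Proposition \ref{closed} and Theorem \ref{hallspor}(c), $(G,\pi)$ is in Table \ref{tspor} and $p$ is the prime written first. In each case $|P|=p$. By Lemma \ref{key}(ii),
\begin{equation}\label{index}
|G:H|\ \text{ divides }\ |N_G(P):P|\,|S:P|.
\end{equation}
The facts about individual groups used below are in \cite{atlas}.

Suppose that $G$ is not $M_{11}$, $M_{12}$ or $J_1$, and that $(G,p)\neq(M_{23},11)$. Put $\ell=13$, $37$, $71$ for $G=Ru$, $J_4$, $\mathbb M$ respectively, and $\ell=7$ otherwise. By Theorem \ref{hallspor}, $\{\ell\}$ is a part. (For $M_{23}$ we use the fact that $5$ lies in $\pi$.) Moreover $\ell\nmid p-1$, and $G$ has no element of order $p\ell$. So $\ell\nmid|N_G(P)|$, and $\ell\nmid|G:H|$ by (\ref{index}). This contradicts Lemma \ref{basic}(iv).

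If $G=J_1$, then (\ref{index}) gives $|G:H|\leq12\cdot11$ for $p=5$, and $|G:H|\leq6\cdot8$ for $p=7$. But the minimal degree of $J_1$ is $266$.

If $G=M_{12}$, then $|G:H|$ divides $88$, and no maximal subgroup has such an index.

If $(G,p)=(M_{23},11)$, then $|G:H|$ divides $115$. So $H=M_{22}$ has index $23$, and the part containing $2$ violates Lemma \ref{basic}(iv).

If $G=M_{11}$, then $|G:H|$ divides $44$, so $H\simeq A_6$ has index $22$. Since $\pi=\{5,11\}$, Lemma \ref{basic}(iv) forces $\{2,3\}$ to be a part. But $A_6$ has no Hall $\{2,3\}$-subgroup.

\medskip
Thus no simple group satisfies Hypothesis \ref{H}. Proposition \ref{simple} follows, and with it Theorem \ref{main}.

\end{document}
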